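\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mbp}{\mathbf{p}}
\newcommand{\mbc}{\mathbf{c}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\wtM}{\widetilde M}
\newcommand{\wtn}{\widetilde\nabla}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\id}{id}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

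\title[Sasaki--Einstein compactification]{Sasaki--Einstein
compactification via Fefferman's Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A20, 53C25, 53C29; Secondary 32V05, 32W20, 53C55}
\keywords{Projective differential geometry, Sasaki--Einstein manifolds,
Thomas cone, Fefferman spaces, complex Monge--Amp\`ere equation}

\begin{document}

\begin{abstract}
Gover, Neusser and Willse proved that a projective manifold with a
parallel Hermitian structure on its tractor bundle consists of open
Sasaki--Einstein pieces and a hypersurface that is locally a Fefferman
space. We give a short direct proof. Straightening the holomorphic Euler
field of the Thomas cone puts the squared length of that field in the
form $|z^0|^2u$, where $u$ solves Fefferman's Monge--Amp\`ere equation
exactly. The conformal structure of the hypersurface is then given by
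the formula with which Fefferman defined his metric. The accompanying
projective and c-projective compactification theorems follow in a few
lines. No use is made of Cartan connections, curved orbit
decompositions, or any characterisation theorem for Fefferman spaces.
\end{abstract}

\maketitle

\section{Introduction}

A Sasaki--Einstein manifold is a pseudo-Riemannian manifold whose metric
cone is K\"ahler and Ricci-flat. (Here and below K\"ahler metrics may be
indefinite.) A projective manifold $(M,\mbp)$ also has a Ricci-flat
cone, the Thomas cone \cite{Thomas}, although in general this carries
only an affine connection. That connection is equivalent to the
canonical connection $\nabla^\mcT$ on the tractor bundle $\mcT\to M$. By
a \emph{parallel tractor Hermitian structure} we mean a pair $(h,\bbJ)$,
where $h$ is a parallel metric on $\mcT$ and $\bbJ$ is a parallel
$h$-orthogonal complex structure. The two cones are linked by a result
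of Armstrong \cite{Armstrong}, which we state, like the three theorems
after it, with the lettering of Gover, Neusser and Willse \cite{GNW}.

\begin{theoremA}
The projective structure of a Sasaki--Einstein manifold $(M,g,k)$ of
signature $(2p-1,2q)$ has a parallel tractor Hermitian structure of
signature $(2p,2q)$. For simply connected $M$, the line bundle
$\Lambda^{p+q}_\bbC\mcT$ has a nonzero parallel section.
\end{theoremA}

Armstrong also obtained a converse on a dense open set. The main theorem
of \cite{GNW} describes the whole manifold. In its statement $X$ is the
canonical tractor, recalled in Section~\ref{sec:proj}.

\begin{theoremB}
Suppose that $(h,\bbJ)$ is a parallel tractor Hermitian structure on a
projective manifold $(M,\mbp)$ with $\dim M\geq5$. Then $\dim M=2m+1$
and $h$ has signature $(2p,2q)$, where $p+q=m+1$, and $\bbJ X$ projects
to a vector field $k$ on $M$ without zeros. Let $M_+$, $M_0$ and $M_-$
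be the sets on which $\tau:=h(X,X)$ is positive, zero and negative.
Those that are nonempty carry the following canonical structures.
\begin{enumerate}
\item On the open set $M_\pm$ there is a metric $g_\pm$, with
Levi-Civita connection in $\mbp$ and Ricci tensor $2mg_\pm$, such that
$(g_\pm,k)$ is Sasaki. The signatures of $g_+$ and $g_-$ are
$(2p-1,2q)$ and $(2q-1,2p)$.
\item The set $M_0$ is a smooth, embedded, oriented hypersurface that
separates $M_+$ from $M_-$. It has a conformal structure $\mbc$ of
signature $(2p-1,2q-1)$, which is locally a Fefferman conformal
structure.
\end{enumerate}
When $\pm h$ is positive definite, $M=M_\pm$.
\end{theoremB}

Two further theorems of \cite{GNW} interpret $M_0$ as a boundary at
infinity. The second concerns a sufficiently small local leaf space
$\pi:M\to\wtM$ of $k$, with $M$ shrunk as necessary. This has a
canonical complex structure $\tilde J$ and c-projective structure
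$\tilde\mbp$, described in Section~\ref{sec:leaf}. We put
$\wtM_\pm=\pi(M_\pm)$ and $\wtM_0=\pi(M_0)$.

\begin{theoremC}
If $M_0\neq\emptyset$ in Theorem B, then $(M_\pm\cup M_0,\mbp)$
projectively compactifies $(M_\pm,g_\pm)$ with order $2$, and the
projective infinity is $(M_0,\pm\mbc)$.
\end{theoremC}

\begin{theoremD}
Suppose that $M_0\neq\emptyset$ in Theorem B.
\begin{enumerate}
\item The set $\wtM_0$ is a smooth Levi-nondegenerate real hypersurface
of $(\wtM,\tilde J)$ that separates $\wtM_+$ from $\wtM_-$. Locally,
$(M_0,\pm\mbc)\to\wtM_0$ is the Fefferman space of its CR structure.
\item The metric $g_\pm$ induces a K\"ahler--Einstein metric
$\tilde g_\pm$ on $\wtM_\pm$, and
$(\wtM_\pm\cup\wtM_0,\tilde J,\tilde\mbp)$ is a c-projective
compactification of it (of order $2$) in the sense of \cite{CGcproj}.
\end{enumerate}
\end{theoremD}

The proof of Theorem B in \cite{GNW} obtains the strata from the theory
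of curved orbit decompositions \cite{CGHjlms,CGH}, and the Sasaki
equations from BGG splitting operators. The deepest point is the
Fefferman property. For this, the restriction of $\nabla^\mcT$ to $M_0$
is identified with the normal conformal tractor connection
\cite{CGHjlms}, and the holonomy characterisation of Fefferman spaces of
\v Cap--Gover \cite{CGchar} and Leitner \cite{Leitner} is applied. That
characterisation rests in turn on the descent of a normal Cartan
connection to a leaf space, or on Sparling's criterion. Theorem D calls
in addition on c-projective tractors, a second curved orbit
decomposition, and CR tractors \cite{CGCR}.

The purpose of this article is to replace all of this by a choice of
coordinates. Under the hypotheses of Theorem B the Thomas cone is a
Ricci-flat K\"ahler manifold with potential $\tau$, and $X$ is its Euler
field. This field is holomorphic. It becomes null over $M_0$, but it
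never vanishes, so it can be straightened there just as well as
elsewhere. In Proposition~\ref{prop:normal} we obtain in this way
holomorphic coordinates $(z^0=e^w,z^1,\dots,z^m)$ such that
\[
\tau=|z^0|^2u(z^1,\dots,z^m),\qquad
\det\begin{pmatrix}u&u_{\bar b}\\u_a&u_{a\bar b}\end{pmatrix}=\pm1 .
\]
These are the data from which Fefferman \cite{Fefferman} defined his
metric, so no theorem is needed to recognise it. The same coordinates
display the leaf space, its CR hypersurface $\{u=0\}$, and its
K\"ahler--Einstein potential $\log|u|$. Besides the definitions of the
structures named in the theorems, we use only four textbook facts of
complex geometry, listed in Section~\ref{sec:kaehler}.

Several of the ingredients are known. Studying projective holonomy on
the cone is Armstrong's method \cite{Armstrong}, and the agreement of
the Thomas cone with the metric cone over $M_\pm$ is pointed out in the
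introduction of \cite{GNW}. The consequences of $h$ alone are due to
\cite{Armstrong,CGcompact,CGHjlms}; we reprove those we need. For the
potential and the holomorphic Euler field of a K\"ahler cone see Gibbons
and Rychenkova \cite{GR}. Away from $M_0$ our coordinates amount to the
Sasakian potentials of Godli\'nski, Kopczy\'nski and Nurowski
\cite{GKN}. Closest to our argument is \cite[\S6]{GNW}, where examples
are constructed from real-analytic solutions $u$. See also Hammerl
\cite{Hammerl}, who starts from a Fefferman space and recovers the
K\"ahler ambient metrics from their holonomy. What we add is the
observation that the construction of \cite[\S6]{GNW} can be reversed,
for smooth data and across $M_0$, without knowing beforehand that $M_0$
is a Fefferman space, and that this proves the theorems.

Section~\ref{sec:back} fixes definitions. In Section~\ref{sec:cone} we
set up the cone and prove Theorem A. The normal form and Theorems B, C
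and D are proved in Section~\ref{sec:red}. Section~\ref{sec:real}, on
which the proofs do not depend, uses the normal form to say which CR
structures occur at infinity.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Background and notation}\label{sec:back}

All objects are smooth, and $M$ is connected of dimension $n+1\geq3$. In
a signature the positive directions are counted first. Our curvature
conventions are
$R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$ and
$\Ric(\eta,\zeta)=\operatorname{tr}(\xi\mapsto R(\xi,\eta)\zeta)$.

\subsection{Projective manifolds and tractors}\label{sec:proj}
A projective structure $\mbp$ is a class of torsion-free affine
connections under the changes
\begin{equation}\label{eq:proj}
\widehat\nabla_\xi\eta=\nabla_\xi\eta+\Upsilon(\xi)\eta+\Upsilon(\eta)\xi,
\qquad\Upsilon\in\Gamma(T^*M).
\end{equation}
Let $\mcE(\ell)$ be the power $\ell/(2n+4)$ of the oriented line bundle
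$(\Lambda^{n+1}TM)^{\otimes2}$. A \emph{scale} is a positive section
$\sigma$ of $\mcE(1)$. It is parallel for exactly one $\nabla\in\mbp$,
and the Schouten tensor $\Rho=\frac1n\Ric$ of this connection is
symmetric. Passing to the scale $e^{-f}\sigma$ changes $\nabla$ by
$\Upsilon=df$.

The tractor bundle $\mcT$ is the dual of the $1$-jet bundle of
$\mcE(1)$. It has $\mcE(-1)$ as a subbundle, with quotient
$TM\otimes\mcE(-1)$, and the inclusion is the \emph{canonical tractor}
$X\in\Gamma(\mcT\otimes\mcE(1))$. A scale identifies $\mcT$ with
$TM\oplus\R$ so that $\sigma^{-1}X=(0,1)$. The tractor connection is
defined, independently of the scale \cite{BEG}, by
\begin{equation}\label{eq:tractor}
\nabla^\mcT_\xi(\eta,a)=
\bigl(\nabla_\xi\eta+a\xi,\ da(\xi)-\Rho(\xi,\eta)\bigr).
\end{equation}

A metric on the interior of a manifold with boundary is
\emph{projectively compact of order $2$} if, for local defining
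functions $\rho\geq0$ of the boundary, the change \eqref{eq:proj} of its
Levi-Civita connection by $\Upsilon=d\rho/2\rho$ extends smoothly to the
boundary. Its \emph{projective infinity} is the boundary, with the
conformal class of the restriction of $\widehat\nabla d\rho$
\cite{CGcompact,CGboundary}.

\subsection{K\"ahler and c-projective geometry}\label{sec:kaehler}
Products of $1$-forms are symmetric, so that $dz\,d\bar z=dx^2+dy^2$.
For a real function $\phi$ on a complex manifold put
$L(\phi):=\phi_{\alpha\bar\beta}\,dz^\alpha d\bar z^\beta$, where
subscripts on functions denote partial derivatives. We use the following
standard facts, none of which depends on a signature; for (K1) and (K3)
see \cite[Chapter IX]{KN} and \cite{NN}.
\begin{itemize}
\item[(K1)] An almost complex structure that is parallel for a
torsion-free connection admits holomorphic coordinates.
\item[(K2)] Near a point where it is nonzero, a holomorphic vector field
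is a coordinate field of some holomorphic chart.
\item[(K3)] A K\"ahler metric
$h_{\alpha\bar\beta}\,dz^\alpha d\bar z^\beta$ with Levi-Civita
connection $D$ satisfies $D_{\partial_\alpha}\partial_{\bar\beta}=0$ and
$\Ric=-2L(\log|\det(h_{\alpha\bar\beta})|)$. If $\Ric=0$, the top
complex exterior power of the tangent bundle is flat.
\item[(K4)] A real function $\phi$ with $L(\phi)=0$ is locally
$F+\bar F$ with $F$ holomorphic.
\end{itemize}

A \emph{c-projective structure} on a complex manifold $(\wtM,\tilde J)$
is a class of torsion-free connections preserving $\tilde J$, under the
changes
\begin{equation}\label{eq:cproj}
\wtn'_\xi\eta=\wtn_\xi\eta+\Upsilon(\xi)\eta+\Upsilon(\eta)\xi
-\Upsilon(\tilde J\xi)\tilde J\eta-\Upsilon(\tilde J\eta)\tilde J\xi .
\end{equation}
For a K\"ahler metric, \emph{c-projective compactness} is defined like
projective compactness of order $2$, with \eqref{eq:cproj} in place of
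\eqref{eq:proj} \cite[\S2.2]{CGcproj}.

\subsection{Fefferman conformal structures}\label{sec:feff}
For a real function $u$ on an open set $B\subset\bbC^m$, $m\geq2$, put
\[
\MA(u):=\det\begin{pmatrix}u&u_{\bar b}\\u_a&u_{a\bar b}\end{pmatrix},
\qquad 1\leq a,b\leq m.
\]
At a zero of $u$, make a unitary change of coordinates so that $u_a=0$
for $a<m$. Then $\MA(u)=-|u_m|^2\det(u_{a\bar b})_{a,b<m}$ at that
point. Hence \emph{$\MA(u)$ is nonzero along $N=\{u=0\}$ exactly when
$N$ is a Levi-nondegenerate hypersurface with defining function $u$.}

Adjoin a further complex coordinate $w=s+i\theta$. Then
\begin{equation}\label{eq:ambient}
L(e^{2s}u)=e^{2s}\bigl(u\,dw\,d\bar w+dw\,\bar\partial u
+\partial u\,d\bar w+L(u)\bigr),
\end{equation}
and so, in the coordinates $(w,z)$,
\begin{equation}\label{eq:det}
\det\bigl((e^{2s}u)_{\alpha\bar\beta}\bigr)=e^{2(m+1)s}\MA(u).
\end{equation}

\begin{definition}[Fefferman \cite{Fefferman}]\label{def:feff}
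Let $N\subset\bbC^m$ be a Levi-nondegenerate real hypersurface, and $u$
a defining function with $|\MA(u)|=1+O(u^2)$. The \emph{Fefferman space}
of $N$ is $S^1\times N$ with the conformal class of
\begin{equation}\label{eq:feff}
L(u)+i(\bar\partial u-\partial u)\,d\theta ,
\end{equation}
that is, of the pullback of \eqref{eq:ambient} to $\{s=0,\ u=0\}$.
\end{definition}

We recall why this makes sense in any signature. The identities
\begin{align*}
\MA(fu)&=f^{m+1}\MA(u)+O(u),\\
\MA(u+fu^2)&=(1+2mfu)\MA(u)+O(u^2)
\end{align*}
show that $u$ exists locally and is unique modulo $u^3$ up to sign. So
\eqref{eq:feff} is determined up to sign, which accounts for the $\pm$
in Theorem D(a). By \eqref{eq:det}, a holomorphic change $z\mapsto z'$
preserves the normalisation of $e^{2s}u$ when it is accompanied by
$w'=w-\frac1{m+1}\log\det(\partial z'/\partial z)$.

Definition~\ref{def:feff} is also the description of the Fefferman space
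used in \cite[\S6]{GNW}. The intrinsic constructions of
\cite{BDS,Farris,Lee} extend it to abstract CR manifolds. We shall not
need them, since our CR manifolds arise already embedded.

\section{The Thomas cone and Sasaki structures}\label{sec:cone}

The material of this section is known \cite{Armstrong,BG,Thomas}. We
include the proofs so that the argument is complete.

\subsection{The cone and its connection}
The \emph{Thomas cone} $\varpi:C\to M$ is the bundle of positive
elements of $\mcE(-1)\subset\mcT$. Sections of $\mcE(\ell)$ are
functions on $C$ that are homogeneous of degree $\ell$. In particular a
scale is a positive function $r$ of degree $1$, and it identifies $C$
with $\R_+\times M$. Given a scale, we use this product to regard vector
fields $\xi,\eta,\zeta$ on $M$ as vector fields on $C$.

Pull $(\mcT,\nabla^\mcT)$ back to $C$. Then $X$ becomes the tautological
section, which is $(0,r)$ in any scale. By \eqref{eq:tractor} the
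canonical map $V\mapsto\nabla^\mcT_VX$ sends $r\partial_r$ to $(0,r)$
and $\xi$ to $(r\xi,0)$. It is therefore an isomorphism
$TC\cong\varpi^*\mcT$, which we use as an identification. Now
$X=r\partial_r$, and \eqref{eq:tractor} becomes the affine connection
$D$ on $C$ given in every scale by
\begin{equation}\label{eq:D}
DX=\id,\qquad D_X\xi=\xi,\qquad
D_\xi\eta=\nabla_\xi\eta-\Rho(\xi,\eta)X .
\end{equation}
The fibres of $\varpi$ are connected, so parallel tractor tensors on $M$
are the same as $D$-parallel tensors on $C$.

\begin{lemma}\label{lem:cone}
The connection $D$ is torsion-free and Ricci-flat.
\end{lemma}

\begin{proof}
The torsion vanishes by \eqref{eq:D}, as $\Rho$ is symmetric. Together
with $DX=\id$ this gives $R^D(\cdot,\cdot)X=0$, and $R^D(X,\cdot)=0$
because $D$ is a pullback. Modulo $X$,
\begin{equation}\label{eq:curv}
R^D(\xi,\eta)\zeta\equiv
R(\xi,\eta)\zeta-\Rho(\eta,\zeta)\xi+\Rho(\xi,\zeta)\eta .
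\end{equation}
The trace over $\xi$ is $\Ric(\eta,\zeta)-n\Rho(\eta,\zeta)=0$.
\end{proof}

\subsection{Sasaki structures}

\begin{definition}
A \emph{Sasaki structure} is a metric $g$ with a Killing field $k$ such
that $g(k,k)=1$ and, for the Levi-Civita connection $\nabla$,
\begin{equation}\label{eq:sasaki}
\nabla^2_{\xi,\eta}k=g(\eta,k)\xi-g(\xi,\eta)k .
\end{equation}
It is \emph{Sasaki--Einstein} if $g$ is Einstein.
\end{definition}

\begin{lemma}\label{lem:sasaki}
Suppose that the connection of the scale $r$ is the Levi-Civita
connection of a metric $g$ with $\Rho=g$. Then $\bar g:=dr^2+r^2g$ is
$D$-parallel. For a vector field $k$ on $M$, the pair $(g,k)$ is Sasaki
if and only if $A:=Dk$ is a $D$-parallel $\bar g$-orthogonal complex
structure.
\end{lemma}

\begin{proof}
That $D\bar g=0$ is read off from \eqref{eq:D}, as are the formulae
\[
AX=k,\qquad A\xi=\nabla_\xi k-g(\xi,k)X .
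\]
They show that $A$ is skew if and only if $k$ is Killing; assume this.
We have $D_XA=0$ and $(D_VA)X=D_Vk-AV=0$ for all $V$. By skewness
$(D_\xi A)\eta$ then has no $X$-component, and \eqref{eq:D} gives
\[
(D_\xi A)\eta=\nabla^2_{\xi,\eta}k-g(\eta,k)\xi+g(\xi,\eta)k .
\]
So $DA=0$ is equivalent to \eqref{eq:sasaki}; assume this too. The
condition $g(k,k)=1$ reads $\bar g(AX,AX)=\bar g(X,X)$. It holds if $A$
is orthogonal, and conversely differentiating it twice gives
$\bar g(A\,\cdot,A\,\cdot)=\bar g$. Finally, a skew endomorphism is
orthogonal exactly when its square is $-\id$.
\end{proof}

\subsection{Proof of Theorem A}
By \eqref{eq:sasaki}, $R(\xi,\eta)k=g(\eta,k)\xi-g(\xi,k)\eta$. Hence
$\Ric(k,k)=n$, and the Einstein condition means that $\Rho=g$. In the
scale given by the volume density of $g$, Lemma~\ref{lem:sasaki}
provides the parallel Hermitian structure $(\bar g,Dk)$, of signature
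$(2p,2q)$. By Lemma~\ref{lem:cone} and (K3) the bundle
$\Lambda^{p+q}_\bbC TC$ is flat. It therefore has a nonzero parallel
section when $M$, and with it $C$, is simply connected.\qed

\section{Reduction to \texorpdfstring{$\mathrm U(p,q)$}{U(p,q)}:
Parallel tractor Hermitian structure}\label{sec:red}

Let $(h,\bbJ)$ be as in Theorem B. By Lemma~\ref{lem:cone} and (K1),
$(C,h,\bbJ)$ is a Ricci-flat K\"ahler manifold with Levi-Civita
connection $D$. In particular $\dim C=2m+2$ for some $m$, and $h$ has
signature $(2p,2q)$ with $p+q=m+1$. Put $K:=\bbJ X$ and $\tau=h(X,X)$.
From $DX=\id$ we obtain
\begin{equation}\label{eq:basic}
DK=\bbJ,\qquad d\tau=2h(X,\cdot),\qquad Dd\tau=2h ,
\end{equation}
and hence $X\tau=2\tau$ and $K\tau=0$. As $\bbJ$ is parallel and
commutes with $DX$, the flow of $X$ preserves $\bbJ$. It thus preserves
$K$, which therefore projects to a vector field $k$ on $M$. This field
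has no zeros, because $X$ and $\bbJ X$ are linearly independent.

\subsection{A local normal form}

\begin{proposition}\label{prop:normal}
Every point of $M$ has a neighbourhood $U$ with a biholomorphism
\[
(w,z):\varpi^{-1}(U)\to(\R+iI)\times B,\qquad w=s+i\theta,
\]
where $I$ is an open interval and $B\subset\bbC^m$ is a ball, such that
\[
X=\partial_s,\quad K=\partial_\theta,\quad\tau=e^{2s}u,\quad
h=L(\tau),\quad\MA(u)=(-1)^q
\]
for a smooth real function $u$ on $B$.
\end{proposition}

\begin{proof}
The field $\frac12(X-iK)$ is holomorphic and nowhere zero. By (K2) it
equals $\partial_w$ in a holomorphic chart $(w,z)$ about any given point
of $C$. Then $X=\partial_s$ and $K=\partial_\theta$, so the equations
$X\tau=2\tau$ and $K\tau=0$ say that $\tau=e^{2s}u(z)$. By
\eqref{eq:basic} and (K3) we have
$2h(\partial_\alpha,\partial_{\bar\beta})=\tau_{\alpha\bar\beta}$, and
since $h$ is Hermitian this means that $h=L(\tau)$.

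As $h$ is nondegenerate, \eqref{eq:det} shows that $\MA(u)$ has no
zeros. As $h$ is Ricci-flat, \eqref{eq:det}, (K3) and (K4) show that
locally $\log|\MA(u)|=F+\bar F$ for a holomorphic function $F(z)$.
Replace $w$ by $w+F/(m+1)$. This change preserves $\partial_w$ and has
Jacobian determinant $1$, so in the new chart
$|\det(\tau_{\alpha\bar\beta})|=e^{2(m+1)s}$. By \eqref{eq:det} the new
function $u$ satisfies $|\MA(u)|=1$. The sign is $(-1)^q$, because
$(\tau_{\alpha\bar\beta})$ has $q$ negative eigenvalues.

A small piece $I\times B$ of a level set of $s$ is transverse to $X$, so
it projects diffeomorphically onto an open set $U\subset M$. The flow of
$X$ is holomorphic and translates $s$, so it extends the chart to all of
$\varpi^{-1}(U)$.
\end{proof}

Thus $U=I\times B$ and $k=\partial_\theta$, and the strata of $U$ are
given by the sign of $u$.

\subsection{Proofs of Theorems B and C}

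\begin{proof}[Proof of Theorem B]
The dimension, the signature and the field $k$ have been dealt with. The
claim for definite $h$ holds because $X$ has no zeros.

(a) Over the open set $M_\pm$ use the scale $r=|\tau|^{1/2}$. For vector
fields $\xi,\eta$ on $M_\pm$ we have $h(X,\eta)=\frac12d\tau(\eta)=0$.
Differentiating this along $\xi$ with \eqref{eq:D} gives
$h(\xi,\eta)=\tau\Rho(\xi,\eta)$. Therefore
\[
\pm h=dr^2+r^2g_\pm,\qquad\text{where }g_\pm:=\Rho .
\]
So $g_\pm$ is a metric of the stated signature. By \eqref{eq:D}, $Dh=0$
implies $\nabla g_\pm=0$. Thus $\nabla\in\mbp$ is the Levi-Civita
connection of $g_\pm$, and $\Ric=2m\Rho=2mg_\pm$. Since $Kr=0$, in this
scale $K=k$ and $Dk=\bbJ$. By Lemma~\ref{lem:sasaki}, $(g_\pm,k)$ is
Sasaki.

(b) Choose a scale $r$ on all of $M$ and write $\tau=r^2\rho$, with
$\rho$ a function on $M$. Over $M_0$ we have
$r^2d\rho=d\tau=2h(X,\cdot)\neq0$. So $M_0$ is an embedded hypersurface
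across which $\rho$ changes sign, and it separates $M_+$ from $M_-$. The
complex orientation of $C$ and the field $X$ orient $M$, and then
$d\rho$ orients $M_0$.

At a point of $C$ over $M_0$ the vector $X$ is null, and $\varpi$
identifies $X^\perp/\R X$ with the tangent space of $M_0$. On this
quotient $h$ induces a metric of signature $(2p-1,2q-1)$, which is
multiplied by a positive factor when the point moves along its fibre.
This defines $\mbc$. A representative is obtained by pulling $h$ back
along any section of $C$ over $M_0$.

Now take the chart of Proposition~\ref{prop:normal}. Then
$M_0\cap U=I\times N$ with $N=\{u=0\}$, and $N$ is Levi-nondegenerate
because $|\MA(u)|=1$. The section $s=0$ represents $\mbc$ by the
pullback of $h=L(e^{2s}u)$ to $\{s=0,\ u=0\}$. By
Definition~\ref{def:feff} this is the Fefferman metric of $N$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Keep the global scale $r$, with its connection $\nabla$, and the
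function $\rho=\tau/r^2$. Then $\pm\rho$ is a nonnegative defining
function for the boundary of $M_\pm\cup M_0$. Since
$r=|\rho|^{-1/2}|\tau|^{1/2}$, changing the Levi-Civita connection of
$g_\pm$ by $\Upsilon=d\rho/2\rho$ gives $\nabla$, which is smooth on
$M$. Moreover, by \eqref{eq:D} and \eqref{eq:basic},
\[
2h(\xi,\eta)=(Dd\tau)(\xi,\eta)=r^2(\nabla d\rho+2\rho\Rho)(\xi,\eta).
\]
So the restriction of $\nabla d(\pm\rho)$ to $TM_0$ represents
$\pm\mbc$.
\end{proof}

\subsection{The c-projective structure on a local leaf space}
\label{sec:leaf}
In the chart of Proposition~\ref{prop:normal} the leaf space of $k$ is
$\wtM=B$, and $\Pi:=\pi\circ\varpi$ is the projection $(w,z)\mapsto z$.
The structure $(\tilde J,\tilde\mbp)$ is defined in \cite[\S5.4]{GNW},
following \cite{Armstrong}, by this recipe. Choose a scale in which $k$
is divergence-free, and put $H=\ker\Rho(k,\cdot)$. Then $\tilde J$ is
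induced by $\nabla k|_H$, and a connection in $\tilde\mbp$ is obtained
by lifting two vector fields to $H$, applying $\nabla$, and projecting.
We carry out the recipe in our chart, which will also show that it is
well defined.

In a scale $r$ we have $K=k+aX$ with $a=Kr/r$. By \eqref{eq:D}, the
trace of $DK=\bbJ$ is $0=\operatorname{div}k+(2m+2)a$. So the admissible
scales are those with $Kr=0$, that is, $r=e^{s-f}$ with $f$ a real
function of $z$. In such a scale $\bbJ\xi=\nabla_\xi k-\Rho(\xi,k)X$.
Hence $H=\ker dr\cap\bbJ(\ker dr)$ and $\nabla k|_H=\bbJ|_H$.

Now let $\xi,\eta$ be vector fields on $B$, regarded as fields on
$(\R+iI)\times B$. The unique lift of $\xi$ to $H$ is
\[
\xi^f=\xi+df(\xi)X-df(\bbJ\xi)K .
\]
As $\Pi$ is holomorphic, $\tilde J$ is the standard complex structure of
$B$. As $D$ and $\nabla$ agree modulo $X$, the connection of the recipe
is
\[
\wtn^f_\xi\eta:=\Pi_*\bigl(D_{\xi^f}\eta^f\bigr).
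\]
This is well defined, because translations in $w$ are homotheties of $h$
and so preserve $D$. For $f=0$ it is $\Pi_*(D_\xi\eta)$, a torsion-free
connection on all of $B$ that preserves $\tilde J$. For general $f$, use
$D_X\xi=D_\xi X=\xi$ and $D_K\xi=D_\xi K=\bbJ\xi$, and discard multiples
of $X$ and $K$. This gives
\begin{equation}\label{eq:change}
\wtn^f_\xi\eta=\wtn^0_\xi\eta+df(\xi)\eta+df(\eta)\xi
-df(\tilde J\xi)\tilde J\eta-df(\tilde J\eta)\tilde J\xi ,
\end{equation}
which is \eqref{eq:cproj} with $\Upsilon=df$. So all the $\wtn^f$ lie in
one c-projective class $\tilde\mbp$.

\subsection{Proof of Theorem D}
The assertions are local, so we may take $\wtM=B$. Then
$\wtM_\pm=\{\pm u>0\}$ and $\wtM_0=N=\{u=0\}$. Since $\tilde J$ is the
standard complex structure, part (a) is what was shown at the end of the
proof of Theorem B.

For (b), take $f=-\frac12\log|u|$ on $\wtM_\pm$, so that
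$r=|\tau|^{1/2}$ is the scale of $g_\pm$. By \eqref{eq:basic}, $H$ is
then the orthogonal complement of $X$ and $K$, and the metric induced by
$g_\pm$ on the leaf space is
\[
\tilde g_\pm(\xi,\eta)=\tau^{-1}h(\xi^f,\eta^f).
\]
The lifts annihilate $\tau$ and are orthogonal to $\ker\Pi_*$, so $Dh=0$
gives $\wtn^f\tilde g_\pm=0$. Thus $\wtn^f$ is the Levi-Civita
connection of $\tilde g_\pm$. By \eqref{eq:change}, changing it by
$\Upsilon=-df=du/2u$ yields $\wtn^0\in\tilde\mbp$, which is smooth
across $N$. This is c-projective compactness.

It remains to see that $\tilde g_\pm$ is K\"ahler--Einstein. Completing
the square in \eqref{eq:ambient} gives
\[
\tau^{-1}h=\bigl|dw+u^{-1}\partial u\bigr|^2+L(\log|u|).
\]
The first term vanishes on $H$, so $\tilde g_\pm=L(\log|u|)$ is
K\"ahler. Taking determinants and using \eqref{eq:det}, we find
$\bigl|\det\bigl((\log|u|)_{a\bar b}\bigr)\bigr|=|u|^{-(m+1)}$. By (K3)
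the Ricci tensor of $\tilde g_\pm$ is therefore
$(2m+2)\tilde g_\pm$.\qed

\section{Realisation}\label{sec:real}

Every smooth solution of $\MA(u)=\pm1$ on a domain $B\subset\bbC^m$
arises from a parallel tractor Hermitian structure. This is the
construction of \cite[\S6]{GNW}, and in our notation it runs as follows.

Put $M=S^1\times B$, $r=e^s$, $X=\partial_s$ and $\tau=e^{2s}u$. By
\eqref{eq:det} and (K3), $h=L(\tau)$ is a Ricci-flat K\"ahler metric on
$\R_+\times M$. It satisfies $\mathcal L_Xh=2h$ and
$2h(X,\cdot)=d\tau$, so its Levi-Civita connection has $DX=\id$. Hence
$X$ annihilates the curvature, and $D$ has the form \eqref{eq:D} for
some torsion-free connection $\nabla$ and some symmetric tensor $\Rho$
on $M$. Writing the volume form of $h$ as $r^{2m+1}dr\wedge\epsilon$, we
see that $\nabla\epsilon=0$, so $\nabla$ is the connection of a scale.
The trace of \eqref{eq:curv} shows that $\Rho$ is its Schouten tensor.
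Thus $(\R_+\times M,D)$ is the Thomas cone of $[\nabla]$, and the
K\"ahler structure is a parallel tractor Hermitian structure.

Together with Proposition~\ref{prop:normal} this determines which
boundaries occur. Recall that a Levi-nondegenerate hypersurface
$N\subset\bbC^m$ has local defining functions with
$|\MA(u)|=1+\mathcal O\,u^{m+1}$ for some smooth $\mathcal O$. Once the
sign of $u$ is fixed, the \emph{CR obstruction} $\mathcal O|_N$ does not
depend on the choice \cite{Fefferman,Graham}.

\begin{corollary}
A germ of a real hypersurface in $\bbC^m$ is biholomorphic to a germ of
some $\wtM_0\subset\wtM$ as in Theorem D if and only if it has a smooth
defining function with $\MA(u)=\pm1$ on a full neighbourhood. In
particular, the CR obstruction of $\wtM_0$ always vanishes.\qed
\end{corollary}

So the vanishing of the obstruction, which is assumed in the existence
result \cite[Proposition 6.1]{GNW}, is necessary for any smooth
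realisation.

\end{document}
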